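\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,bm,fullpage,hyperref}

\newtheorem*{alb-conj}{Albertson's Conjecture}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lemA}[thmA]{Lemma}
\newtheorem*{thmOne}{Theorem 1}
\newtheorem*{thmTwo}{Theorem 2}

\renewcommand\ge\geqslant
\renewcommand\le\leqslant
\newcommand\Cr{\mathrm{cr}}
\newcommand\rcr{\overline{\mathrm{cr}}}
\newcommand\nm{\overline{m}}

\title{Albertson's Conjecture for Straight-Line Drawings,\\ and a Reed-Type Strengthening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albertson's Conjecture, proved in 2026, says that $K_r$ has the smallest crossing number among all
graphs with chromatic number $r$. We prove that $K_r$ also has the smallest rectilinear crossing
number, for every $r$. For both kinds of crossing number we then prove a stronger bound, analogous
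to Reed's Conjecture: if $G$ has chromatic number $\chi$ and clique number $\omega\ge 0.98\chi$, then
$G$ needs at least as many crossings as the complete graph on $2\chi-\omega$ vertices. This order
cannot be raised by more than $O(\sqrt{s\log s})$, where $s=\chi-\omega$ is large. Both results
extend to list coloring when $r\ge 8$.
\end{abstract}

\section{Introduction}

For a graph $G$, we write $\Cr(G)$ for the fewest crossings in a drawing of $G$ in the plane. The
\emph{rectilinear crossing number}, $\rcr(G)$, is the fewest crossing pairs of edges when the vertices
are in general position and each edge is a line segment. Clearly $\Cr(G)\le\rcr(G)$. We write $|G|$,
$\chi(G)$, and $\omega(G)$ for the order, chromatic number, and clique number of $G$. In 2007,
Albertson proposed that complete graphs are the cheapest way to force a given chromatic number.

\begin{alb-conj}[\cite{ACF}]
Every graph $G$ with $\chi(G)\ge r$ has $\Cr(G)\ge\Cr(K_r)$.
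\end{alb-conj}

The case $r=5$ is the 4 Color Theorem. The verified range grew to $r\le6$ in~\cite{OZ}, to $r\le 12$
in~\cite{ACF}, to $r\le16$ in~\cite{BT}, to $r\le 18$ in~\cite{ackerman}, and to $r\le 24$ in work of
Cranston~\cite{cranston}. Sadhu~\cite{sadhu} then gave a proof for all $r$. OpenAI~\cite{openai}
determined $\Cr(K_r)$ exactly, and Hungerl\"ander~\cite{hung} extended their method to an inequality
for all graphs, which gives a second proof of Albertson's Conjecture when $r\ge 9$.

These results do not settle the problem for straight-line drawings, because the target is larger.
We have $\Cr(K_r)=(0.375+o(1))\binom r4$, whereas $\rcr(K_r)=(c+o(1))\binom r4$ for an unknown constant
$c$ between $0.3799$ and $0.3805$; see~\cite{AFS}. Nor does it suffice to find a subdivision or an
immersion of $K_r$, as is done in~\cite{BT,cranston,FPS}. Indeed, if we subdivide the edges of $K_r$
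often enough, then its rectilinear crossing number drops to $\Cr(K_r)$.

Our first main result is that the straight-line version is nevertheless true. The second says that a
graph whose largest clique falls $s$ vertices short of $K_r$ needs as many crossings as a complete graph
with $s$ vertices \emph{more} than $K_r$.

\begin{thm}
\label{thm1}
For every $r$, if $\chi(G)\ge r$, then $\rcr(G)\ge\rcr(K_r)$. When $r\ge 9$, the inequality is strict
unless $G$ contains $K_r$.
\end{thm}

\begin{thm}
\label{thm2}
Fix positive integers $r$ and $s$ with $r\ge 50s$. If $\chi(G)\ge r$ and $\omega(G)\le r-s$, then
$\Cr(G)>\Cr(K_{r+s})$ and $\rcr(G)>\rcr(K_{r+s})$.
\end{thm}

To interpret Theorem~\ref{thm2}, let $N$ be the order of the largest complete graph that needs no more
crossings than $G$. Albertson's Conjecture says that $\chi\le N$. When $\omega\ge0.98\chi$, we improve
this to $\chi\le (N+\omega)/2$. Reed~\cite{reed} conjectured the same bound, up to rounding, with
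$\Delta+1$ in place of $N$. Kelly and Postle~\cite{KP} conjectured it for the maximum average degree.
With no hypothesis on $\omega$, we can take $s:=\lfloor(\chi-\omega)/50\rfloor$, and get
$N\ge\chi+\lfloor(\chi-\omega)/50\rfloor$ for every graph. We have not been able to prove the full
bound $\chi\le(N+\omega)/2$ when $\omega<0.98\chi$, even asymptotically.

The order $r+s$ in Theorem~\ref{thm2} is best possible when $s=1$: the join of $C_5$ and $K_{r-3}$ is
a proper subgraph of $K_{r+2}$, so it needs fewer crossings than $K_{r+2}$. When $s$ is large, we use
the usual Ramsey construction. By Kim's bound~\cite{kim} on $R(3,\cdot)$, for some
$w=O(\sqrt{s\log s})$ there is a graph on $2(s+w)$ vertices with no independent set of size 3 and no
clique of size $w+1$. Its join with $K_{r-s-w}$ has $\chi\ge r$ and $\omega\le r-s$, and has only
$r+s+w$ vertices.

A graph is \emph{$r$-critical} if its chromatic number is $r$ and each of its proper subgraphs is
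$(r-1)$-colorable. Passing to a subgraph increases none of $\Cr$, $\rcr$, and $\omega$, so we only need
to consider $r$-critical graphs. As in~\cite{ACF,BT,cranston}, we sort them by order. In
Section~\ref{big-sec} we treat the large ones, by combining classical edge bounds with Hungerl\"ander's
inequality. Here we have enough slack to beat the known straight-line drawings of complete graphs. For the
small ones we have no such slack. So in Section~\ref{small-sec} we compare them directly with complete
graphs, never using the value of $\rcr(K_r)$. The key step for Theorem~\ref{thm2} is
Lemma~\ref{nonedge-lem}, which bounds the number of nonedges of a critical graph in terms of its clique
number. In Section~\ref{tiny-sec} we handle $r\le25$, and in Section~\ref{list-sec} we turn to list
coloring.

Throughout, $n$, $m$, and $\nm$ denote the numbers of vertices, edges, and nonadjacent pairs of $G$,
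and we let $p:=n-r$.

\section{Handling \texorpdfstring{$\bm r$}{r}-critical graphs \texorpdfstring{$\bm G$}{G} with
\texorpdfstring{$\bm{|G|\ge(8r-1)/7}$}{|G| >= (8r-1)/7}}
\label{big-sec}

We start with 3 results of other authors.

\begin{thmA}[{\cite[Theorem~1]{hung}}]
\label{crossing-thm}
For every graph $G$ and every integer $d$ with $2\le d\le n$,
\[
\Cr(G)\ \ge\ \binom{d-1}{2}\left(m-dn+\binom{d+1}{2}\right)
\ =\ \binom{d-1}{2}\left(\binom{n-d}{2}-\nm\right).
\]
\end{thmA}

\begin{lemA}[\cite{dirac,gallai,KS}]
\label{edge-lem}
Let $G$ be an $r$-critical graph other than $K_r$, with $r\ge4$. Then $p\ge 2$, and the following hold.
\begin{enumerate}
\item[(i)] $2m\ge(r-1)n+r-3$.
\item[(ii)] If $p\le r-1$, then $2m\ge(r-1)n+p(r-p)-2$; equivalently, $\nm\le p^2+1$.
\end{enumerate}
\end{lemA}

\begin{lemA}[see \cite{AFS}]
\label{upper-lem}
The ratio $\rcr(K_k)/\binom k4$ is nondecreasing in $k$, and its limit is less than $0.3805$. In
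particular, $\rcr(K_k)\le k(k-1)(k-2)(k-3)/63$ for all $k\ge4$.
\end{lemA}

We call a graph \emph{$r$-large} if $n\ge 2r$ and $2m\ge(r-1)n+r-3$. By Lemma~\ref{edge-lem}(i), each
$r$-critical graph with at least $2r$ vertices is $r$-large. This is all we will use about such graphs,
which will be convenient in Section~\ref{list-sec}. Given $r\ge9$, we let $d:=\lceil 2r/5\rceil$, and for
each real number $x$ we let
\[
b(x):=(r+x-d)(r+x-d-1)-2x^2-2
\qquad\text{and}\qquad
f_r(x):=\frac{(d-1)(d-2)}{4}\,b(x).
\]
Both $b$ and $f_r$ are concave, since the coefficient of $x^2$ in $b$ is $-1$.

\begin{lem}
\label{f-lem}
Fix $r\ge9$. If $G$ is $r$-critical and $2\le p\le r-1$, then $\Cr(G)\ge f_r(p)$. If $G$ is $r$-large,
then $\Cr(G)\ge f_r(r-1)$.
\end{lem}
\begin{proof}
For the first statement, we substitute $\nm\le p^2+1$ into Theorem~\ref{crossing-thm}. For the second,
the same theorem gives
\begin{align}
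\Cr(G)\ge\binom{d-1}{2}\left(\frac{r-1-2d}{2}\,n+\frac{r-3}{2}+\binom{d+1}{2}\right).\label{linear}
\end{align}
We claim that $2d\le r-1$. When $r\ge13$, this follows from $d\le(2r+4)/5$; and when $r$ is $9,10,11,12$,
the value of $d$ is $4,4,5,5$. So the right side of~\eqref{linear} is at least its value at $n=2r-1$.
That value is $f_r(r-1)$, because
$\binom{2r-1}{2}-\frac12\big((r-1)(2r-1)+r-3\big)=(r-1)^2+1$.
\end{proof}

\begin{thm}
\label{big-thm}
Let $G$ be either an $r$-large graph or an $r$-critical graph with $p\ge(r-1)/7$.
\begin{enumerate}
\item[(a)] If $r\ge26$, then $\Cr(G)>\rcr(K_r)$.
\item[(b)] If $r\ge 50$ and $r\le k\le1.02r$, then $\Cr(G)>\rcr(K_k)$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume that $r\ge26$. By Lemma~\ref{f-lem} and concavity, $\Cr(G)$ is at least the smaller of
$f_r((r-1)/7)$ and $f_r(r-1)$. Since $d\le(2r+4)/5$, we have
\begin{align*}
b\left(\frac{r-1}{7}\right)&\ge\frac{(26r-33)(26r-68)}{1225}-\frac{2(r-1)^2}{49}-2
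=\frac{626r^2-2526r-256}{1225},\\
b(r-1)&\ge(1.6r-1.8)(1.6r-2.8)-2(r-1)^2-2=0.56r^2-3.36r+1.04.
\end{align*}
These two lower bounds exceed $0.51r(r-4.1)$ by at least $0.001r^2-0.21$ and $0.05r^2-1.269r+1.04$,
respectively, and both differences are positive when $r\ge26$. Since $d\ge2r/5$, we also have
$(d-1)(d-2)\ge0.16(r-2.5)(r-5)$. Thus
\begin{align}
\Cr(G)\ge 0.0204\,r(r-2.5)(r-4.1)(r-5).\label{quartic}
\end{align}

Fix $\gamma\in\{1,1.02\}$. If $r\le k\le\gamma r$, then Lemma~\ref{upper-lem} gives
\begin{align}
\rcr(K_k)\le\gamma r(\gamma r-1)(\gamma r-2)(\gamma r-3)/63.\label{target}
\end{align}
The ratio of the right side of~\eqref{quartic} to that of~\eqref{target} is a constant times
\[
\frac{r-2.5}{\gamma r-1}\cdot\frac{r-4.1}{\gamma r-2}\cdot\frac{r-5}{\gamma r-3},
\]
and each of these factors increases with $r$. So in each part we only need to check the smallest $r$.
For (a), when $\gamma=1$ and $r=26$, the right side of~\eqref{quartic} is more than $5732$ and that
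of~\eqref{target} is less than $5696$. For (b), when $\gamma=1.02$ and $r=50$, the first is more than
$100{,}000$ and the second is $95{,}200$.
\end{proof}

\section{Handling \texorpdfstring{$\bm r$}{r}-critical graphs \texorpdfstring{$\bm G$}{G} with
\texorpdfstring{$\bm{|G|\le(8r-2)/7}$}{|G| <= (8r-2)/7}}
\label{small-sec}

In this range we view $G$ as $K_n$ with some edges missing. Each extra vertex adds on the order of $r^3$
crossings, and each missing edge saves at most on the order of $r^2$. To make this precise we use the
value of $\Cr(K_j)$. (Its lower bound is also the case of Theorem~\ref{crossing-thm} with $G=K_j$ and
$d=\lceil j/2\rceil$.)

\begin{thmA}[\cite{openai}]
\label{hill-thm}
For all $j\ge 3$, we have
$\Cr(K_j)=\frac14\lfloor\frac j2\rfloor\lfloor\frac{j-1}2\rfloor\lfloor\frac{j-2}2\rfloor\lfloor\frac{j-3}2\rfloor$.
In particular, $\Cr(K_j)\ge j(j-2)^2(j-4)/64$.
\end{thmA}

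\begin{lem}
\label{compare-lem}
Let $\nu$ denote either $\Cr$ or $\rcr$. Fix integers $r$ and $k$, and a graph $G$, with $6\le r\le k<n$
and $p\le(r-2)/7$. If
\begin{align}
\nm\le\frac3{16}(n-k)(r-2),\label{few-nonedges}
\end{align}
then $\nu(G)>\nu(K_k)$.
\end{lem}
\begin{proof}
First we bound the gain from extra vertices. Fix $j\ge6$ and an optimal drawing of $K_{j+1}$. Each
crossing involves 4 distinct vertices, so it survives in $j-3$ of the $j+1$ drawings that we get by
deleting one vertex. Hence $(j-3)\nu(K_{j+1})\ge(j+1)\nu(K_j)$. By Theorem~\ref{hill-thm}, and because
$j(j-4)\ge(j-2)(j-3)$, we get
\[
\nu(K_{j+1})-\nu(K_j)\ge\frac{4\nu(K_j)}{j-3}\ge\frac{j(j-2)^2(j-4)}{16(j-3)}\ge\frac{(j-2)^3}{16}.
\]
Summing over $j\in\{k,\ldots,n-1\}$ gives
\begin{align}
\nu(K_n)\ge\nu(K_k)+(n-k)(r-2)^3/16.\label{gain}
\end{align}

Next we bound the loss from missing edges, by showing that
\begin{align}
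\nu(G)\ge\nu(K_n)-\nm(n-2)^2/4.\label{loss}
\end{align}
When $\nu=\rcr$, we take an optimal straight-line drawing of $G$ and add the $\nm$ missing segments. A
segment that crosses $uv$ has an end on each side of the line through $u$ and $v$. So each added segment
is in at most $(n-2)^2/4$ crossing pairs, and~\eqref{loss} follows. When $\nu=\Cr$, we apply
Theorem~\ref{crossing-thm} with $d=\lceil n/2\rceil$. By Theorem~\ref{hill-thm} this gives
$\Cr(G)\ge\Cr(K_n)-\nm\binom{\lceil n/2\rceil-1}{2}$, which implies~\eqref{loss}.

Finally, $n-2\le8(r-2)/7$. So~\eqref{few-nonedges} yields
$\nm(n-2)^2/4\le\frac3{49}(n-k)(r-2)^3$. Since $\frac3{49}<\frac1{16}$, the lemma follows
from~\eqref{gain} and~\eqref{loss}.
\end{proof}

When $k=r$, Gallai's bound $\nm\le p^2+1$ is enough to verify~\eqref{few-nonedges}. But when $k=r+s$,
the difference $n-k=p-s$ can be far smaller than $p$, as in the Ramsey construction above. So we need
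a bound on $\nm$ that is proportional to $p-s$. We derive one from Gallai's description of critical
graphs as joins.

\begin{lemA}[\cite{gallai}]
\label{join-lem}
Let $G$ be $r$-critical, and let $V_1,\ldots,V_t$ be the vertex sets of the components of its complement.
Then each $G[V_i]$ is $r_i$-critical, for some $r_i$, where $\sum_i r_i=r$ and $|V_i|\ge2r_i-1$ for all $i$.
\end{lemA}

Every graph $J$ satisfies
\begin{align}
\chi(J)\le(|J|+\omega(J))/2.\label{pairing}
\end{align}
To see this well-known bound, take a maximal family of disjoint nonadjacent pairs, and note that the
remaining vertices form a clique. The next lemma says that a critical graph for which~\eqref{pairing} is
nearly tight has few nonedges. Its proof sets aside independent triples, a device that also appears
in~\cite{sadhu}.

\begin{lem}
\label{nonedge-lem}
Let $G$ be an $r$-critical graph other than $K_r$, and let $w:=n+\omega(G)-2r$. Then $w\ge1$ and
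$\nm\le\frac{11}{2}pw$.
\end{lem}
\begin{proof}
Take $V_i$ and $r_i$ as in Lemma~\ref{join-lem}. Let $n_i:=|V_i|$, let $\omega_i:=\omega(G[V_i])$, let
$p_i:=n_i-r_i$, and let $w_i:=n_i+\omega_i-2r_i$. Since $G$ is the join of the graphs $G[V_i]$, we have
$p=\sum_ip_i$ and $w=\sum_iw_i$.

If $n_i=1$, then $p_i=w_i=0$, and the vertex in $V_i$ is in no nonedge. We call every other part
\emph{nontrivial}; there is at least one, since $G$ is not complete. Consider a nontrivial part $V_i$.
The only critical graphs with chromatic number at most 2 are $K_1$ and $K_2$, and the complement of $K_2$
is disconnected. So $r_i\ge3$ and $\omega_i\ge2$. Now $n_i\ge2r_i-1$ gives both $p_i\ge r_i-1\ge2$ and
$w_i\ge\omega_i-1\ge1$. Thus $w\ge1$, and
\begin{align}
n_i\le2p_i+1\le\tfrac52p_i
\qquad\text{and}\qquad
\omega_i\le w_i+1\le2w.\label{parts}
\end{align}

Choose a maximal family of disjoint independent sets of size 3. Say that it has $j$ members, and let $T$
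be their union. We use one color on each member and apply~\eqref{pairing} to $G-T$. This gives
$r\le j+(n-3j+\omega(G))/2$; that is, $j\le w$. Every vertex of an $r$-critical graph has degree at least
$r-1$, so it has at most $p$ nonneighbors. Hence at most $3pw$ nonedges have an end in $T$.

Now consider a vertex $v\notin T$ in a nontrivial part $V_i$. All of its nonneighbors lie in $V_i$. By the
maximality of our family, those outside $T$ form a clique. So $v$ has at most $\omega_i\le2w$ nonneighbors
outside $T$. By~\eqref{parts}, there are at most $\frac52p$ choices for $v$. Thus $G-T$ has at most
$\frac12\cdot\frac52p\cdot2w$ nonedges. In total, $\nm\le3pw+\frac52pw$.
\end{proof}

We are ready to prove Theorem~\ref{thm2}, which we repeat here.

\begin{thmTwo}
Fix positive integers $r$ and $s$ with $r\ge 50s$. If $\chi(G)\ge r$ and $\omega(G)\le r-s$, then
$\Cr(G)>\Cr(K_{r+s})$ and $\rcr(G)>\rcr(K_{r+s})$.
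\end{thmTwo}
\begin{proof}
We may assume that $G$ is $r$-critical; note that $G\ne K_r$. Let $k:=r+s$, so $k\le1.02r$. If
$p\ge(r-1)/7$, then Theorem~\ref{big-thm}(b) gives $\rcr(G)\ge\Cr(G)>\rcr(K_k)\ge\Cr(K_k)$, and we are done.

Since $p$ is an integer, we can now assume that $p\le x/7$, where $x:=r-2$. Define $w$ as in
Lemma~\ref{nonedge-lem}. As $\omega(G)\le r-s$, we have $1\le w\le p-s=n-k$. By Lemma~\ref{compare-lem},
it suffices to show that
\begin{align}
\nm\le\tfrac3{16}(p-s)x.\label{goal}
\end{align}
If $p\le3x/88$, then Lemma~\ref{nonedge-lem} gives $\nm\le\frac{11}2\cdot\frac{3x}{88}(p-s)$, which
is~\eqref{goal}.

Otherwise, $u:=p/x$ lies in the interval $[\frac3{88},\frac17]$. Here we use $\nm\le p^2+1$, from
Lemma~\ref{edge-lem}(ii). Note that $x\ge50s-2\ge48s\ge48$. After dividing by $x^2$, we see
that~\eqref{goal} follows from
\[
u^2+\frac1{48^2}\le\frac3{16}\left(u-\frac1{48}\right).
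\]
The left side is convex and the right side is linear, so we only need to check the ends of the interval.
When $u=\frac3{88}$, the left side is less than $0.0016$ and the right side is more than $0.0024$. When
$u=\frac17$, the left side is less than $0.0209$ and the right side is more than $0.0228$.
\end{proof}

\section{Handling \texorpdfstring{$\bm{r\le25}$}{r <= 25}}
\label{tiny-sec}

For small $r$, we replace Lemma~\ref{upper-lem} by the exact values of $\rcr(K_r)$, which are collected
in~\cite{AFS}. When $r\le7$ they equal $\Cr(K_r)$; also $\rcr(K_8)=19$; and the rest that we need appear
in Table~\ref{table1}. For $r=8$ we need one more inequality, due to Pach, Radoi\v{c}i\'{c}, Tardos, and
T\'oth.

\begin{thmA}[\cite{PRTT}]
\label{PRTT-thm}
Every graph $G$ with $n\ge3$ has $\Cr(G)\ge\frac73m-\frac{25}3(n-2)$.
\end{thmA}

\begin{table}[!h]
\centering
\renewcommand{\arraystretch}{1.1}
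\begin{tabular}[t]{c|c|c|cc}
$r$ & $\rcr(K_r)$ & $d$ & $f_r(2)$ & $f_r(r-1)$\\ \hline
9 & 36 & 4 & 48 & 39\\
10 & 62 & 4 & 69 & 69\\
11 & 102 & 5 & 138 & 114\\
12 & 153 & 5 & 186 & 186\\
13 & 229 & 6 & 310 & 260\\
14 & 324 & 6 & 400 & 400\\
15 & 447 & 6 & 500 & 560\\
16 & 603 & 7 & 750 & 750\\
17 & 798 & 7 & 915 & 1020
\end{tabular}
\qquad
\begin{tabular}[t]{c|c|c|cc}
$r$ & $\rcr(K_r)$ & $d$ & $f_r(2)$ & $f_r(r-1)$\\ \hline
18 & 1029 & 8 & 1281 & 1281\\
19 & 1318 & 8 & 1533 & 1701\\
20 & 1657 & 8 & 1806 & 2163\\
21 & 2055 & 9 & 2408 & 2660\\
22 & 2528 & 9 & 2800 & 3332\\
23 & 3077 & 10 & 3600 & 3960\\
24 & 3699 & 10 & 4140 & 4896\\
25 & 4430 & 10 & 4716 & 5904
\end{tabular}
\caption{In each row, both $f_r(2)$ and $f_r(r-1)$ exceed $\rcr(K_r)$.\label{table1}}
\end{table}

\begin{lem}
\label{tiny-lem}
Fix $r\in\{8,\ldots,25\}$. If $G$ is either an $r$-large graph or an $r$-critical graph other than $K_r$,
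then $\Cr(G)\ge\rcr(K_r)$. The inequality is strict when $r\ge9$.
\end{lem}
\begin{proof}
When $r\ge9$, Lemma~\ref{f-lem} and concavity give $\Cr(G)\ge\min\{f_r(2),f_r(r-1)\}$. By
Table~\ref{table1}, this is more than $\rcr(K_r)$.

When $r=8$, we have $2m\ge7n+5$, either by definition or by Lemma~\ref{edge-lem}(i). We add Euler's bound
$\Cr(G)\ge m-3(n-2)$ to 3 times the bound in Theorem~\ref{PRTT-thm}. This gives
\[
4\Cr(G)\ge8m-28(n-2)\ge(28n+20)-28n+56=76.
\]
So $\Cr(G)\ge19=\rcr(K_8)$.
\end{proof}

We can now assemble the proof of our first main result.

\begin{thmOne}
For every $r$, if $\chi(G)\ge r$, then $\rcr(G)\ge\rcr(K_r)$. When $r\ge 9$, the inequality is strict
unless $G$ contains $K_r$.
\end{thmOne}
\begin{proof}
When $r\le7$, the known cases of Albertson's Conjecture~\cite{ACF,OZ} give
$\rcr(G)\ge\Cr(G)\ge\Cr(K_r)=\rcr(K_r)$. So let $r\ge8$. If $G$ contains $K_r$, then there is nothing to
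prove. Otherwise, we may assume that $G$ is an $r$-critical graph other than $K_r$. When $r\le25$, we apply
Lemma~\ref{tiny-lem}. When $r\ge26$ and $p\ge(r-1)/7$, we apply Theorem~\ref{big-thm}(a).

In the remaining case $2\le p\le(r-2)/7$. By Lemma~\ref{edge-lem}(ii),
\[
\nm\le p^2+1\le\tfrac54p^2\le\tfrac5{28}p(r-2)\le\tfrac3{16}p(r-2).
\]
So Lemma~\ref{compare-lem}, with $k:=r$, gives $\rcr(G)>\rcr(K_r)$.
\end{proof}

\section{Extending both results to list coloring}
\label{list-sec}

The \emph{list chromatic number}, $\chi_\ell(G)$, is the least $q$ such that $G$ has a proper coloring from
every assignment of lists of size $q$ to its vertices. Always $\chi_\ell(G)\ge\chi(G)$, and the difference
can be arbitrarily large. Given a list assignment $L$, a graph is \emph{$L$-critical} if it has no
$L$-coloring but each of its proper subgraphs has one. We need the list version of
Lemma~\ref{edge-lem}(i), due to Kostochka and Stiebitz, and the theorem of Noel, Reed, and Wu that settled
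Ohba's Conjecture.

\begin{lemA}[\cite{KS-list}]
\label{list-edge-lem}
Let $G$ be $L$-critical, where each list has size $r-1$ and $r\ge4$. If $G$ does not contain $K_r$, then
$2m\ge(r-1)n+r-3$.
\end{lemA}

\begin{thmA}[\cite{NRW}]
\label{ohba-thm}
If $|G|\le2\chi(G)+1$, then $\chi_\ell(G)=\chi(G)$.
\end{thmA}

\begin{thm}
When $r\ge8$, Theorems~\ref{thm1} and~\ref{thm2} remain true if we weaken the hypothesis $\chi(G)\ge r$ to
$\chi_\ell(G)\ge r$.
\end{thm}
\begin{proof}
By passing to a subgraph, we may assume that $G$ is $L$-critical for some assignment $L$ of lists of size
$r-1$. In particular, $n\ge r$. If $\chi(G)\ge r$, then the two theorems apply as stated. So assume that
$\chi(G)\le r-1$.

Suppose that $n\le2r-1$. Since $n\ge r$, we can add edges to $G$, one at a time, until its chromatic number
is exactly $r-1$. By Theorem~\ref{ohba-thm}, the resulting graph has an $L$-coloring, which is a
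contradiction. Thus $n\ge2r$. Since $G$ does not contain $K_r$, Lemma~\ref{list-edge-lem} shows that $G$ is
$r$-large. Now Lemma~\ref{tiny-lem} and Theorem~\ref{big-thm}(a) give the conclusion of Theorem~\ref{thm1},
and Theorem~\ref{big-thm}(b) gives the conclusion of Theorem~\ref{thm2}.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{AFS} B.~M. \'Abrego, S.~Fern\'andez-Merchant, and G.~Salazar.
The rectilinear crossing number of $K_n$: closing in (or are we?).
In \emph{Thirty Essays on Geometric Graph Theory}, pages 5--18. Springer, 2013.

\bibitem{ackerman} E.~Ackerman. On topological graphs with at most four crossings per edge.
\emph{Comput. Geom.}, 85:101574, 2019.

\bibitem{ACF} M.~O. Albertson, D.~W. Cranston, and J.~Fox. Crossings, colorings, and cliques.
\emph{Electron. J. Combin.}, 16:R45, 2009.

\bibitem{BT} J.~Bar\'at and G.~T\'oth. Towards the Albertson conjecture.
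\emph{Electron. J. Combin.}, 17:R73, 2010.

\bibitem{cranston} D.~W. Cranston. Progress on Albertson's Conjecture. arXiv:2512.08020.

\bibitem{dirac} G.~A. Dirac. A theorem of R.~L. Brooks and a conjecture of H.~Hadwiger.
\emph{Proc. London Math. Soc.}, 7:161--195, 1957.

\bibitem{FPS} J.~Fox, J.~Pach, and A.~Suk. Immersions and Albertson's conjecture. arXiv:2510.05893.

\bibitem{gallai} T.~Gallai. Kritische Graphen II.
\emph{Publ. Math. Inst. Hungar. Acad. Sci.}, 8:373--395, 1963.

\bibitem{hung} P.~Hungerl\"ander. A crossing lemma with constant $2/27$. arXiv:2612.44886.

\bibitem{KP} T.~Kelly and L.~Postle. On the density of critical graphs with no large cliques.
arXiv:1911.02661.

\bibitem{kim} J.~H. Kim. The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$.
\emph{Random Structures Algorithms}, 7:173--207, 1995.

\bibitem{KS} A.~V. Kostochka and M.~Stiebitz. Excess in colour-critical graphs.
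\emph{Bolyai Soc. Math. Stud.}, 7:87--99, 1999.

\bibitem{KS-list} A.~V. Kostochka and M.~Stiebitz. A list version of Dirac's theorem on the number of edges
in colour-critical graphs. \emph{J. Graph Theory}, 39:165--177, 2002.

\bibitem{NRW} J.~A. Noel, B.~A. Reed, and H.~Wu. A proof of a conjecture of Ohba.
\emph{J. Graph Theory}, 79:86--102, 2015.

\bibitem{openai} OpenAI. The crossing number of complete graphs. Preprint, September 2026,
\url{https://github.com/openai/math}.

\bibitem{OZ} B.~Oporowski and D.~Zhao. Coloring graphs with crossings.
\emph{Discrete Math.}, 309:2948--2951, 2009.

\bibitem{PRTT} J.~Pach, R.~Radoi\v{c}i\'{c}, G.~Tardos, and G.~T\'oth. Improving the crossing lemma by finding
more crossings in sparse graphs. \emph{Discrete Comput. Geom.}, 36:527--552, 2006.

\bibitem{reed} B.~Reed. $\omega$, $\Delta$, and $\chi$. \emph{J. Graph Theory}, 27:177--212, 1998.

\bibitem{sadhu} A.~Sadhu. A proof of Albertson's conjecture. arXiv:2609.01682.

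\end{thebibliography}
\end{document}
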